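# Pandora's Problem with Deadlines: A Telescoping Proof of the 1/2-Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin, Zhang, Zhang and Zhu proved that, in Pandora's problem with deadlines, a strategy with a fixed opening order and immediate commitment obtains half of the fully adaptive optimum. We give a shorter proof with a simpler algorithm. The algorithm is backward induction on the best deadline-ordered list of boxes, and its analysis is a telescoping sum. We need no reservation values, no fixed-point threshold and no linear program.

## 1. Introduction

### The problem

There are $n$ boxes. Box $i$ has a cost $c_i\ge 0$, an integer deadline $d_i\ge 1$ and a hidden value $v_i\ge 0$. The values are independent, with known distributions and finite means.

In each round $r=1,2,\dots$, a strategy may open one unopened box $i$ with $r\le d_i$. It then pays $c_i$ and learns $v_i$. When it stops, it selects at most one opened box. Let $O$ be the set of opened boxes, and let $R$ be the selected value, with $R=0$ if nothing is selected. The utility of a strategy $\pi$ is
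$$u(\pi)=\mathbb E\Big[R-\sum_{i\in O}c_i\Big].$$

The benchmark $\mathrm{OPT}$ is the supremum of $u(\pi)$ over all strategies. These may be randomized and fully adaptive, and they may select an opened box even after its deadline has passed.

A strategy is *partially adaptive* if it opens a prefix of a list fixed in advance. It has *immediate commitment* if, upon opening a box, it either selects that box and stops or discards it forever. We write $x^+=\max\{x,0\}$.

**Theorem 1.** *There is a partially adaptive strategy $\mathrm{ALG}$ with immediate commitment such that*
$$u(\mathrm{ALG})\ge \tfrac12\,\mathrm{OPT}.$$
*It can be computed with $O(n^2)$ arithmetic operations, comparisons and evaluations of expectations $\mathbb E\max\{v_i,x\}$. For explicitly given finite-support distributions and rational data, this takes polynomial time.*

### Previous results

Berger, Ezra, Feldman and Fusco [2] introduced this variant of Weitzman's problem [8] and obtained a ratio of about $0.158$. Amanatidis et al. [1] improved the ratio to $1/4-\varepsilon$. The ratio $1/2$ is the main theorem of Qin, Zhang, Zhang and Zhu [6], who also show that it is best possible under immediate commitment.

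The proof in [6] is the only earlier proof of the theorem that we know. It has four parts.

1. It caps each value at its reservation value $r_i$ and sets $w_i(t)=\mathbb E(\min\{v_i,r_i\}-t)^+$. It shows that $\mathrm{OPT}\le t+W(t)$, where $W(t)$ is the largest total weight $\sum w_i(t)$ of a feasible set.
2. It analyzes stopping probabilities to show that a threshold rule earns at least $\min\{t,W(t)\}$.
3. It uses continuity to find a threshold $t^*$ with $W(t^*)=t^*$.
4. It computes $W(t)$ by dynamic programming. It then finds $t^*$ by a linear program for finite supports, or approximates $t^*$ by binary search in general, which gives the ratio $1/2-\varepsilon$.

A later extension of this method to randomly disappearing boxes [4] retains the reservation values and the fixed point.

### What is new

The new contributions are the proof and the algorithm. We measure surplus above a single number $A$, the utility of the best deadline-ordered list. By maximality, $A$ is at least every continuation value of every such list. A telescoping sum then bounds the surplus of every set that an adaptive strategy could open.

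The algorithm earns $A$ by definition, so parts 2 and 3 above are replaced by one inequality, (2) below. Part 1 no longer needs reservation values, and part 4 becomes one run of a dynamic program. As a by-product, we attain the exact ratio $1/2$ for arbitrary distributions with $O(n^2)$ evaluations of expectations.

The individual ingredients are familiar:

- The bound in Step 2 is the threshold–surplus bound from prophet inequalities [7], applied to adaptive strategies as in [6]. Its form without caps appears in the Lagrangian bound of Brown and Uru [3]; see [4, Remark 3].
- Telescoping the continuation values of one fixed sequence is a folklore proof of the classical prophet inequality.
- The recursion in Step 3 is a standard take-or-skip dynamic program, like the one used for hiring in [5].

The proof below is self-contained and invokes none of these results.

## 2. Proof of Theorem 1

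Number the boxes so that $d_1\le\dots\le d_n$. A *schedule* is a possibly empty list of boxes $i_1<\dots<i_k$ with $d_{i_j}\ge j$ for every $j$. Its boxes can legally be opened in this order.

Write $iL$ for the list consisting of box $i$ followed by the list $L$. Define
$$V(\varnothing)=0,\qquad V(iL)=\mathbb E\max\{v_i,V(L)\}-c_i. \tag{1}$$
By independence and induction, $V(iL)$ is the utility of the following rule: open $i$, select it if $v_i>V(L)$, and otherwise discard it and continue in the same way with $L$.

**The algorithm.** $\mathrm{ALG}$ runs this rule on a schedule that maximizes $V$.

This strategy is partially adaptive and commits immediately. Let $A=u(\mathrm{ALG})$ be the maximum of $V$ over schedules. The empty schedule shows that $A\ge0$. Put
$$g_i=\mathbb E(v_i-A)^+-c_i .$$

**Step 1: every schedule has total surplus at most $A$.** If $iL$ is a schedule, then so is $L$, and hence $V(L)\le A$. By (1),
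$$V(iL)-V(L)=\mathbb E\big(v_i-V(L)\big)^+-c_i\ \ge\ g_i . \tag{2}$$
Summing (2) over the nonempty suffixes of any schedule $S$ gives
$$\sum_{i\in S}g_i\ \le\ V(S)\ \le\ A. \tag{3}$$

**Step 2: every strategy has utility at most $2A$.** Fix a strategy $\pi$. Since $A\ge 0$, every run satisfies
$$R\le A+\sum_{i\in O}(v_i-A)^+ .$$
The strategy decides whether to open $i$ without seeing $v_i$, so the event $\{i\in O\}$ is independent of $v_i$. Subtracting the costs and taking expectations therefore gives
$$u(\pi)\ \le\ A+\sum_{i}\Pr[i\in O]\,g_i\ =\ A+\mathbb E\sum_{i\in O}g_i. \tag{4}$$

In every run, the sorted set $O=\{i_1<\dots<i_k\}$ is a schedule. Indeed, the boxes $i_1,\dots,i_j$ were opened in $j$ distinct rounds, none later than $d_{i_j}$, so $d_{i_j}\ge j$. Now (3) and (4) give $u(\pi)\le 2A$. Hence $\mathrm{OPT}\le 2\,u(\mathrm{ALG})$.

**Step 3: computing the best schedule.** For $1\le j\le i\le n+1$, consider the increasing lists of boxes from $\{i,\dots,n\}$ that meet their deadlines when opened in rounds $j,j+1,\dots$. Let $D(i,j)$ be the maximum of $V$ over these lists. Then $D(n+1,j)=0$ and $D(1,1)=A$.

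Such a list either omits box $i$ or starts with it, and the right side of (1) is nondecreasing in $V(L)$. So for $i\le n$,
$$D(i,j)=\max\Big\{D(i+1,j),\ \ \mathbb E\max\{v_i,\,D(i+1,j+1)\}-c_i\Big\},$$
where the second option is allowed only if $j\le d_i$. Filling the table takes at most $n(n+1)/2$ expectations. Following the maximizing choices from $D(1,1)$ yields the schedule and its thresholds.

For finite supports and rational data, let $Q$ be the product of all denominators in the input. By downward induction on $i$, each $D(i,j)$ is an integer multiple of $Q^{-(n+2-i)}$ lying between $0$ and the largest support point. All entries therefore have polynomial bit length. $\qquad\blacksquare$

## 3. A single threshold also suffices

The proof of Theorem 1 is complete. The strategy in [6] has one feature beyond the statement of their theorem: it uses the same threshold for every box. The telescoping argument recovers this feature too.

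Fix $t\ge0$, and put $p_i=\Pr[v_i>t]$ and $g_i(t)=\mathbb E(v_i-t)^+-c_i$. Let $V_t(L)$ be the utility of opening the list $L$ in order and selecting the first value above $t$, if there is one. Then
$$V_t(\varnothing)=0,\qquad V_t(iL)=g_i(t)+p_i\,t+(1-p_i)\,V_t(L).$$
Let $F(t)$ be the maximum of $V_t$ over schedules. The recursion is nondecreasing in $V_t(L)$, so the dynamic program of Step 3, with this recursion in place of (1), computes $F(t)$ and a maximizing schedule.

**Proposition 2.** *For every $t\ge0$, we have $F(t)\ge\min\{t,\ \mathrm{OPT}-t\}$. In particular, the single threshold $t=\mathrm{OPT}/2$ earns at least $\mathrm{OPT}/2$ on some schedule.*

*Proof.* Suppose that $F(t)<t$. For every schedule $iL$,
$$V_t(iL)-V_t(L)=g_i(t)+p_i\big(t-V_t(L)\big)\ \ge\ g_i(t).$$
Telescoping gives $\sum_{i\in S}g_i(t)\le F(t)$ for every schedule $S$. The derivation of (4) holds with $t$ and $g_i(t)$ in place of $A$ and $g_i$. Hence $\mathrm{OPT}\le t+F(t)$. $\qquad\blacksquare$

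A good threshold can be found without knowing $\mathrm{OPT}$.

- **Finite supports.** Every threshold $t\ge 0$ defines the same rule as $0$ or some support point. Trying these thresholds and keeping the best gives the ratio $1/2$ in polynomial time.
- **General distributions,** given evaluations of $p_i$ and $g_i(t)$. Start with $[\ell,h]=[0,A]$. At the midpoint $t$, set $\ell=t$ if $F(t)\ge t$, and set $h=t$ otherwise. By Theorem 1 and Proposition 2, the inequalities $F(\ell)\ge\ell$ and $h\ge\mathrm{OPT}/2$ hold throughout. After $\lceil\log_2(1/\varepsilon)\rceil$ steps we have $h-\ell\le\varepsilon A\le\varepsilon\,\mathrm{OPT}$, so $F(\ell)\ge(1/2-\varepsilon)\,\mathrm{OPT}$.

## References

[1] G. Amanatidis, B. Berger, T. Ezra, M. Feldman, F. Fusco, R. Reiffenhäuser and A. Tsikiridis. Pandora's box problem with time constraints. *Artificial Intelligence* 349:104426, 2025.

[2] B. Berger, T. Ezra, M. Feldman and F. Fusco. Pandora's problem with deadlines. *AAAI*, 20337–20343, 2024.

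[3] D. B. Brown and C. Uru. Sequential search with acquisition uncertainty. *Management Science*, 2024.

[4] Nanda Kishore B. Pandora's box with disappearing boxes: An unconditional half and its limits. arXiv:2612.07197, 2026.

[5] M. Purohit, S. Gollapudi and M. Raghavan. Hiring under uncertainty. *ICML*, 2019. arXiv:1905.02709.

[6] S. Qin, C. Zhang, Y. Zhang and Z. Zhu. A 1/2-approximation for Pandora's problem with deadlines. arXiv:2610.13775, 2026.

[7] E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Annals of Probability* 12(4):1213–1216, 1984.

[8] M. L. Weitzman. Optimal search for the best alternative. *Econometrica* 47(3):641–654, 1979.
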